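\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ch}{\operatorname{ch}}
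\newcommand{\td}{\operatorname{td}}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title[Fundamental groups of splinters]{Fundamental groups of three-dimensional splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three-dimensional splinter singularities over algebraically closed fields of
characteristic $p>5$ have finite local \'etale fundamental group.
No assumption on the canonical class is made, and the $F$-signature plays no role.
The result comes from a general criterion: a normal singularity has finite prime-to-$p$
fundamental group if all the corresponding covers have rational singularities.
We prove this for threefolds in every characteristic, and over the complex numbers in every dimension,
where it extends the finiteness theorem of Xu beyond log terminal singularities.
The argument combines the Riemann--Roch Theorem on exceptional fibers with the
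structure theory of profinite groups of finite rank.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

A noetherian ring $R$ is called a \emph{splinter} if every finite homomorphism $R\ra T$ that is
surjective on spectra has an $R$-linear retraction. For rings containing $\QQ$ this merely expresses normality.
In characteristic $p>0$ it is a severe restriction on the singularities, and by Bhatt \cite{Bhatt}
it implies the analogous splitting for all proper surjections. Strongly $F$-regular rings are splinters.
The converse was proved by Singh \cite{Singh} for $\QQ$-Gorenstein rings, and by
Chiecchio, Enescu, Miller and Schwede \cite{CEMS} for rings with finitely generated anticanonical algebra.

Mild singularities tend to have finite local fundamental groups. Answering a question of Koll\'ar \cite{Kollar 2011},
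Xu \cite{Xu} established this for the \'etale fundamental group of complex klt singularities,
using the minimal model program. Another proof was given by Bhatt, Gabber and Olsson \cite{BGO},
and Braun \cite{Braun} treated the topological fundamental group.
In positive characteristic, Carvajal-Rojas, Schwede and Tucker \cite{CRST} proved finiteness for
strongly $F$-regular rings. For klt threefolds we refer to Xu and Zhang \cite{Xu; Zhang}
and to Carvajal-Rojas and St\"abler \cite{CRS}, and for mixed characteristic to
Cai, Lee, Ma, Schwede and Tucker \cite{CLMST}.

Does the same hold for splinters? Krah and Vial \cite{Krah; Vial} showed that proper splinters over an algebraically
closed field are simply connected. Covers of splinters that are torsors in codimension one were recently
studied by Vial \cite{Vial} and in \cite{Tame}. However, I know of no finiteness result for the local
fundamental group of a splinter that does not pass through strong $F$-regularity.
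The method of \cite{CRST} cannot give one: it bounds the order of the group by the inverse
of the $F$-signature, and this invariant vanishes unless the ring is strongly $F$-regular \cite{Aberbach; Leuschke}.

The first dimension in which the question is open is three, and we answer it there for $p>5$.
By a \emph{germ} we mean the spectrum of the henselized local ring of a normal variety at a closed point,
over an algebraically closed field $k$.

\begin{maintheorem}[see Thm.\ \ref{splinter finite}]
Let $X=\Spec(R)$ be a three-dimensional germ in characteristic $p>5$, with regular locus $U$.
If $R$ is a splinter, then the \'etale fundamental group $\pi_1(U)$ is finite, of order prime to $p$.
\end{maintheorem}

Note that $X$ is not assumed to be $\QQ$-Gorenstein, or to carry a klt boundary.
In the absence of a numerical invariant that grows along covers, we use one that stays constant,
namely the Euler characteristic of an exceptional fiber. This leads to a criterion that has nothing to do with
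Frobenius, and which appears to be new already over the complex numbers:

\begin{maintheorem}[see Thm.\ \ref{rational covers}]
Let $X$ be a germ of dimension $d\geq 2$, with $d\leq 3$ or $k=\CC$.
Let $G$ be the maximal prime-to-$p$ quotient of $\pi_1(U)$. Suppose that for each open subgroup $H\subset G$
the corresponding normal cover of $X$ has rational singularities. Then $G$ is finite.
\end{maintheorem}

For $k=\CC$, of course, $G$ is the whole group $\pi_1(U)$. Since the covers of a klt singularity are rational,
we recover the finiteness of its \'etale fundamental group, with neither minimal models nor reduction modulo $p$.

The idea is as follows. An abelian $\ell$-group acting on a projective scheme with $\chi(\O)=1$ has an orbit whose
size is bounded in terms of the dimension. Statements of this kind are due to Haution \cite{Haution} and to Koll\'ar and Zhuang
\cite{Kollar; Zhuang}, and they reflect the relation between index and Euler characteristic found by
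Esnault, Levine and Wittenberg \cite{ELW}. We apply this to all abelian \emph{subquotients} of $G$ at once.
It turns out that each of them is covered, up to a bounded index, by a single tame inertia group.
For a profinite group this is very restrictive:

\begin{maintheorem}[see Thm.\ \ref{group criterion}]
Let $G$ be a profinite group whose open subgroups have finite abelianization. Suppose there are integers $d,\tau\geq 1$
such that, for all open subgroups $K\lhd H$ with $H/K$ abelian of prime power order, some closed abelian subgroup
$A\subset H$ with $d$ generators has $[H:AK]$ dividing $\tau$. Then $G$ is finite.
\end{maintheorem}

Let me say clearly what is not achieved. The question remains unanswered here for splinters of dimension $d\geq 4$,
and for $d=3$ with $p\leq 5$. The assumption $p>5$ enters only in Proposition \ref{splinter rational},
which rests on the minimal model program for threefolds. In higher dimensions one would need resolutions,
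and also a substitute for Proposition \ref{acyclic subscheme}.

The text is arranged in the following way. Section \ref{GERMS} fixes the setting.
Sections \ref{ORBITS} and \ref{FIBERS} produce small orbits, first on projective schemes and then on exceptional fibers.
In Section \ref{INERTIA} this is translated into two properties of the fundamental group.
Section \ref{GROUPS} is pure group theory, and Section \ref{CRITERION} draws the conclusion for germs with rational covers.
The last two sections deal with splinters. The theorems on finite and pro-$\ell$ groups that we quote are collected in an appendix.

%===========================================================
\section{Germs and their covers}
\label{GERMS}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$. For $p=0$, the condition ``prime to $p$'' is empty.
A \emph{germ} is a scheme $X=\Spec(R)$, where $R$ is the henselization of the local ring of a normal $k$-variety at a closed point.
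We write $d=\dim(X)$, and assume throughout that $d\geq 2$ and
\begin{equation}
\label{standing}
d\leq 3\quad\text{or}\quad k=\CC.
\end{equation}
The ring $R$ is the filtered direct limit of the coordinate rings of the affine \'etale neighborhoods of the point.
Hence schemes of finite type over $X$, as well as morphisms between them, come from such a neighborhood.
We use this without further comment to apply results on varieties.
In particular, the normalization of $X$ in a finite separable extension of its function field is again a germ.

Let $U\subset X$ be the regular locus. Each open subgroup $H\subset\pi_1(U)$ gives a connected finite \'etale covering
$U_H\ra U$, and we denote by $X_H$ the normalization of $X$ in its function field.
The complement of $U_H\subset X_H$ has codimension at least two, so $X_H\ra X$ is \'etale in codimension one.
The same notation applies to open subgroups in a quotient of $\pi_1(U)$.
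If $K\subset H$ is open and normal, then $X_K\ra X_H$ is a Galois cover with group $H/K$.

A \emph{resolution} is a projective birational morphism with regular domain. Under assumption (\ref{standing}) resolutions exist,
and can be chosen so that the preimage of a given proper closed subset lies in a divisor with simple normal crossings,
outside of which the morphism is an open embedding.
This is due to Hironaka for $k=\CC$, compare \cite{Kollar 2007}, and to Cossart and Piltant \cite{CP} for threefolds.

We say that $X$ has \emph{rational singularities} if $H^i(Y,\O_Y)=0$ for all $i\geq 1$, where $Y\ra X$ is a resolution.
This does not depend on $Y$. Indeed, any two resolutions are dominated by a third, and the structure sheaf has no higher direct
images under proper birational morphisms between smooth varieties, by Chatzistamatiou and R\"ulling \cite{CR}.

%===========================================================
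\section{Orbits and Euler characteristics}
\label{ORBITS}

For each $n\geq 0$, fix an integer $\tau_n\geq 1$ that clears the denominators in the Hirzebruch--Riemann--Roch formula up to dimension $n$.
In other words, the components of degree $\leq n$ in $\tau_n\cdot\ch(\shE)\td(T)$ are polynomials with integer coefficients
in the rank of $\shE$ and the Chern classes of $\shE$ and $T$. For example, one may take $\tau_2=12$.

The following is a variant of results in \cite{ELW}, \cite{Haution} and \cite{Kollar; Zhuang}.
The case we need has a short proof, so we include it.

\begin{proposition}
\label{divisibility}
Let $Z$ be a projective $k$-scheme of dimension at most $n$, where $n\leq 2$ or $k=\CC$.
Let $B$ be a finite abelian group of order prime to $p$ acting on $Z$, and let $m$ be an integer dividing the size of every orbit in $Z(k)$.
Then $m$ divides $\tau_n\cdot\chi(\shF)$, for each $B$-linearized coherent sheaf $\shF$ on $Z$.
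\end{proposition}

\proof
Consider a projective scheme $V$ with a $B$-action and an equivariant morphism $V\ra Z$.
The orbits in $V(k)$ also have size divisible by $m$, and thus every invariant zero-cycle on $V$ has degree divisible by $m$.

\medskip
{\bf Step 1:} \emph{The Chern classes of a linearized locally free sheaf $\shE$ on $V$ send classes of invariant cycles
to classes of invariant cycles.}
Suppose first that $\shE=\shL$ is invertible. It is enough to treat the cycle $\alpha$ formed by the distinct translates of an integral
closed subscheme $C\subset V$. Let $B'\subset B$ be the subgroup that maps $C$ to itself.
It acts $k$-linearly on the rational sections of $\shL|C$. Being finite and abelian, it has an eigenvector $s\neq 0$.
The cycle $\divisor(s)$ is $B'$-invariant, and the sum of its translates over $B/B'$ is an invariant cycle representing $c_1(\shL)\cap\alpha$.

In general, let $q:\PP(\shE)\ra V$ be the projective bundle. The Segre classes are obtained by flat pullback along $q$,
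repeated intersection with $c_1(\O(1))$, and proper pushforward (\cite{Fulton}, Section 3.1).
All three operations preserve classes of invariant cycles.
The claim follows, because Chern classes are polynomials with integer coefficients in Segre classes.

\medskip
{\bf Step 2:} \emph{The assertion holds for linearized sheaves on $V$, if $V$ is smooth of pure dimension at most $n$.}
For locally free sheaves, this follows from Step 1 and Hirzebruch--Riemann--Roch, since the tangent sheaf is linearized.
Now let $\shF$ be coherent. The tensor product of all translates of an ample sheaf is a linearized ample sheaf $\shL$, and
$H^0(V,\shF\otimes\shL^{\otimes t})\otimes\shL^{\otimes -t}\ra\shF$ is an equivariant surjection for $t\gg 0$.
Iterating, we obtain a finite resolution of $\shF$ by linearized locally free sheaves.

\medskip
{\bf Step 3:} \emph{The general case.}
We use induction on the dimension $e$ of the support of $\shF$, the case $\shF=0$ being trivial.
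After filtering by powers of the ideal of the support, we may assume that $Z$ is reduced of dimension $e$.
Choose an equivariant resolution $f:V\ra Z$ of the union of the $e$-dimensional components.
For $e\leq 2$ one takes the minimal resolution of the normalization, and for $k=\CC$ a functorial resolution \cite{Kollar 2007}.
The kernel and cokernel of $\shF\ra f_*f^*\shF$, and the sheaves $R^if_*f^*\shF$ with $i\geq 1$, are linearized and have support of dimension less than $e$.
By induction, $\tau_n\chi(\shF)\equiv\tau_n\chi(f^*\shF)$ modulo $m$, and Step 2 applies.
\qed

\begin{corollary}
\label{small orbit}
In the above situation, suppose that $B$ is an $\ell$-group for some prime $\ell$, and that $\chi(\O_Z)=1$.
Then there is an orbit in $Z(k)$ whose size divides $\tau_n$.
\end{corollary}

\proof
All orbit sizes are powers of $\ell$, so the smallest one divides the others. Take it for $m$, and set $\shF=\O_Z$.
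\qed

%===========================================================
\section{Exceptional fibers}
\label{FIBERS}

To apply the preceding corollary to a modification of a germ, we need an invariant subscheme of the closed fiber with
Euler characteristic one. In dimension three this can be found by a formal argument, in any characteristic.

\begin{proposition}
\label{acyclic subscheme}
Let $X$ be a germ of dimension $d\leq 3$, and $W\ra X$ a projective birational morphism, equivariant for some finite group of $k$-automorphisms.
Suppose $H^1(W,\O_W)=H^2(W,\O_W)=0$. Then the closed fiber contains an invariant closed subscheme $Z$ with $\chi(\O_Z)=1$.
\end{proposition}

\proof
The fibers have dimension at most two, so $H^3(W,\shF)=0$ for all coherent sheaves $\shF$.
Call a closed subscheme $Z\subset W$ \emph{good} if $H^1(\O_Z)=H^2(\O_Z)=0$.
Suppose $Z$ is good, and let $Z'\subset Z$ be defined by an ideal $\shJ\subset\O_Z$ that is generated by global sections.
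Then $\shJ$ is a quotient of some $\O_Z^{\oplus r}$. The functor $H^2$ is right exact, so $H^2(\shJ)=0$. The exact sequences
$$
H^1(\O_Z)\lra H^1(\O_{Z'})\lra H^2(\shJ)\qquad\text{and}\qquad H^2(\O_Z)\lra H^2(\O_{Z'})\lra 0
$$
show that $Z'$ is good as well.

By assumption $W$ is good, hence so is the schematic closed fiber $Z_0$. It is connected, by Zariski's Main Theorem.
Define inductively $Z_{i+1}\subset Z_i$ by the ideal generated by the nilpotent elements of $H^0(\O_{Z_i})$.
These subschemes are good and invariant, and all have the same underlying space.
The chain becomes stationary, say at $Z$. Then $H^0(\O_Z)$ is a reduced finite local $k$-algebra, so it equals $k$, and $\chi(\O_Z)=1$.
\qed

\medskip
Over the complex numbers one uses Hodge theory instead. The following argument is well known, and goes back to Steenbrink \cite{Steenbrink}.

\begin{lemma}
\label{hodge}
Let $X$ be a complex germ with rational singularities, and $f:V\ra X$ a resolution whose reduced closed fiber $E$ is a divisor with simple normal crossings.
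Then $\chi(\O_E)=1$.
\end{lemma}

\proof
We pass to the associated analytic spaces, and write $x\in X$ for the closed point.
Since $E$ is projective with simple normal crossings, the canonical map $H^i(E,\CC)\ra H^i(E,\O_E)$ is surjective.
By topological base change, it factors as
$$
H^i(E,\CC)=(R^if_*\CC)_x\lra (R^if_*\O_V)_x\lra H^i(E,\O_E).
$$
The term in the middle vanishes for $i\geq 1$. Moreover, $E$ is connected and reduced.
\qed

\medskip
From now on we write $\tau=\tau_{d-1}$. Note that this integer depends only on the dimension.

\begin{proposition}
\label{orbit on cover}
Let $X'\ra X$ be a Galois cover of germs whose group $B$ is an abelian $\ell$-group, with $\ell\neq p$.
Let $Y\ra X$ be a resolution, and $W$ the normalization of $Y$ in the function field of $X'$.
Suppose that $W\ra Y$ is \'etale outside a divisor with simple normal crossings, and that $X'$ has rational singularities.
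Then $W$ contains a closed point whose $B$-orbit has size dividing $\tau$.
\end{proposition}

\proof
The morphism $W\ra X'$ is projective, birational and equivariant, and its closed fiber has dimension at most $d-1$.

Suppose first that $d\leq 3$. By Abhyankar's Lemma (\cite{SGA 1}, Expos\'e XIII, Section 5), the scheme $W$ is \'etale locally a normal toric variety.
Such varieties have rational singularities in every characteristic (\cite{KKMS}, Chapter I, \S3).
So for a resolution $V\ra W$ we get $H^i(W,\O_W)=H^i(V,\O_V)$. This vanishes for $i\geq 1$, because $V$ is also a resolution of $X'$.
Now combine Proposition \ref{acyclic subscheme} with Corollary \ref{small orbit}.

If $k=\CC$, choose an equivariant resolution $V\ra W$ whose reduced closed fiber over $X'$ is a divisor with simple normal crossings.
By Lemma \ref{hodge} and Corollary \ref{small orbit}, this fiber contains an orbit of size dividing $\tau$.
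The same then holds for its image in $W$.
\qed

%===========================================================
\section{Inertia groups}
\label{INERTIA}

Let $X$ be a germ with regular locus $U$, and let $G$ be the maximal prime-to-$p$ quotient of $\pi_1(U)$.
Throughout this section we assume that \emph{$X_H$ has rational singularities for every open subgroup $H\subset G$}.
For each such $H$, choose a resolution $Y_H\ra X_H$ and a divisor $D_H\subset Y_H$ with simple normal crossings whose complement
maps isomorphically onto an open subset of $U_H$. Generators for profinite groups are always meant in the topological sense.

\begin{proposition}
\label{inertia covers}
Let $K\lhd H$ be open subgroups of $G$ such that $H/K$ is abelian of prime power order.
Then there is a closed abelian subgroup $A\subset H$ with $d$ generators such that $[H:AK]$ divides $\tau$.
\end{proposition}

\proof
Let $W$ be the normalization of $Y_H$ in the function field of $X_K$. It is \'etale over $Y_H\smallsetminus D_H$.
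According to Proposition \ref{orbit on cover}, there is a closed point $w\in W$ whose stabilizer in $H/K$ has index dividing $\tau$.
Let $y\in Y_H$ be its image.

Write $L$ for the union of the function fields of the $X_{H'}$, where $H'\subset G$ runs through the open subgroups.
This is a Galois extension of the function field of $Y_H$, with group $H$.
Choose a point over $w$ on the normalization of $Y_H$ in $L$, and let $A\subset H$ be its decomposition group.
The group $K$ permutes the points over $w$ transitively, so the image of $A$ in $H/K$ is the stabilizer of $w$.
Thus $[H:AK]$ divides $\tau$.

The residue field of $y$ is $k$, so the henselization $\O_{Y_H,y}^h$ is strictly local.
The group $A$ is a prime-to-$p$ quotient of the fundamental group of the complement of $D_H$ in its spectrum.
By Abhyankar's Lemma, it is a quotient of $\prod_{\ell\neq p}\ZZ_\ell^{\oplus r}$, where $r\leq d$ is the number of branches of $D_H$ at $y$.
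\qed

\medskip
The second property concerns abelian quotients. For surfaces, the underlying idea is Mumford's \cite{Mumford}:
the ramification of a cyclic cover is controlled by the determinant of an intersection matrix.
We need the following form of the Negativity Lemma.

\begin{lemma}
\label{determinant}
Let $Y\ra X$ be a resolution of a germ, with exceptional prime divisors $E_1,\ldots,E_r$.
Then the closed fiber contains curves $C_1,\ldots,C_r$ with $\det(E_i\cdot C_j)\neq 0$.
\end{lemma}

\proof
It suffices to show that a divisor $M=\sum a_iE_i$ having degree zero on all curves in the closed fiber must vanish.
Since $X=\Spec(R)$ is affine and $Y\ra X$ is projective and birational, there is an effective divisor $\Gamma$ with $-\Gamma$ ample.
Let $t\in\ZZ$. Ampleness is a numerical property, so $tM-\Gamma$ is ample on the closed fiber.
Hence it is ample on $Y$, by \cite{EGA III}, Theorem 4.7.1, and some positive multiple is globally generated.
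The global sections are rational functions with poles only along exceptional divisors.
They belong to the normal ring $R$, and thus have no poles at all.
Global generation now forces $tM-\Gamma\leq 0$. As $t$ was arbitrary, we get $M=0$.
\qed

\begin{proposition}
\label{abelianization}
Every open subgroup $H\subset G$ has finite abelianization.
\end{proposition}

\proof
Apply Lemma \ref{determinant} to $Y=Y_H$, and let $\delta\geq 1$ be the absolute value of the determinant, with $\delta=1$ if $r=0$.
We claim that the order $n$ of each cyclic quotient $H/K$ of prime power order divides $\delta\tau$.

By Kummer theory, the function field of $X_K$ arises from that of $X_H$ by adjoining an $n$-th root of some rational function $f$.
The cover $X_K\ra X_H$ is \'etale in codimension one, so on $Y$ we have
$$
\divisor(f)=nN+\sum_{i=1}^ra_iE_i
$$
for some divisor $N$. Intersecting with $C_j$ gives $\sum_ia_i(E_i\cdot C_j)\equiv 0$ modulo $n$, and Cramer's Rule yields
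$\delta a_i\equiv 0$ modulo $n$. Consequently, the ramification index $n/\gcd(n,a_i)$ along $E_i$ divides $\delta$.

Let $K'/K\subset H/K$ be the subgroup of elements killed by $\delta$, and let $W$ be the normalization of $Y$ in the function field of $X_{K'}$.
Then $W\ra Y$ is \'etale in codimension one, hence \'etale by the Zariski--Nagata Purity Theorem.
So $H/K'$ acts freely on $W$, and its order divides $\tau$, by Proposition \ref{orbit on cover}. This proves the claim.

It follows that all finite abelian quotients of $H$ are killed by $\delta\tau$.
In light of Proposition \ref{inertia covers}, those of prime power order have order dividing $\tau(\delta\tau)^d$.
Looking at primary components, we infer the same for all finite abelian quotients.
\qed

%===========================================================
\section{Profinite groups}
\label{GROUPS}

We now show that an infinite profinite group cannot have the two properties found in the previous section.
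The first three steps of the proof follow the analysis of groups of finite rank by Lubotzky and Mann \cite{Lubotzky; Mann}.
The quoted results are stated in Appendix A.

\begin{theorem}
\label{group criterion}
Let $G$ be a profinite group, and $d,\tau\geq 1$ be integers. Suppose the following:
\begin{enumerate}
\item Each open subgroup of $G$ has finite abelianization.
\item For all open subgroups $K\lhd H$ with $H/K$ abelian of prime power order, there is a closed abelian subgroup
$A\subset H$ with $d$ generators such that $[H:AK]$ divides $\tau$.
\end{enumerate}
Then $G$ is finite.
\end{theorem}

\proof
Both conditions are inherited by open subgroups and by quotients. In particular, we are free to replace $G$ by an open subgroup.

\medskip
{\bf Step 1:} \emph{The rank is bounded.}
Set $r=d+\lfloor\log_2\tau\rfloor$. If $H/K$ is an elementary abelian $\ell$-group, its dimension over $\FF_\ell$ is at most $r$, by (ii).
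We apply this to the Frattini quotients of the $\ell$-subgroups in the finite quotients of $G$, and see that these subgroups have $r$ generators.
Hence, for every prime $\ell$, each closed pro-$\ell$ subgroup of $G$ has $r$ generators.

\medskip
{\bf Step 2:} \emph{We may assume that $G$ is prosolvable.}
Let $P\subset G$ be a Sylow pro-$2$ subgroup. It is finitely generated, so its Frattini subgroup $\Phi(P)$ is open in $P$.
Choose an open normal subgroup $N\subset G$ with $N\cap P\subset\Phi(P)$.
Let $M\subset N$ be open and normal in $G$, and use bars for images in $G/M$. Then
$$
\overline{N}\cap\overline{P}=\overline{N\cap P}\subset\Phi(\overline{P}).
$$
By Tate's Theorem \ref{tate}, the group $\overline{N}$ is an extension of a $2$-group by a group of odd order.
So it is solvable, by the Feit--Thompson Theorem \cite{Feit; Thompson}. We replace $G$ by $N$.

\medskip
{\bf Step 3:} \emph{We may assume that $G$ is a pro-$\ell$ group.}
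Let $Q$ be a finite quotient of $G$. Its chief factors are vector spaces of dimension at most $r$ over prime fields, by Step 1.
According to Zassenhaus's Theorem \ref{zassenhaus}, there is an integer $s$ depending only on $r$ such that the derived subgroup $Q^{(s)}$
acts trivially on each of them. Thus $Q^{(s)}$ is nilpotent.
So the $s$-th term in the closed derived series of $G$ is pronilpotent. It is open, by repeated application of (i), and we replace $G$ by it.

Now $G$ is the product of its Sylow subgroups. Each nontrivial factor has nontrivial abelianization, so by (i) there are only finitely many.
It suffices to prove that each of them is finite. They are quotients of $G$, and hence satisfy (i) and (ii).

\medskip
{\bf Step 4:} \emph{Some open subgroup is abelian.}
By Step 1 and Theorem \ref{powerful}, we may assume that $G$ is finitely generated and powerful.
Let $G=G_1\supset G_2\supset\ldots$ be the lower $\ell$-series, and let $\ell^c$ be the largest power of $\ell$ dividing $\tau$. Set
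$$
H=G_{c+1},\qquad H'=G_{2c+1}\qquad\text{and}\qquad K=G_{2c+2}.
$$
Then $H/K$ is an abelian $\ell$-group, $H'$ is generated by the $\ell^c$-th powers in $H$, and $K=\Phi(H')$.
Choose $A\subset H$ as in (ii). The abelian group $H/AK$ has order dividing $\ell^c$, so $H'\subset AK$.
Using $K\subset H'$, we get
$$
H'=(A\cap H')K=(A\cap H')\Phi(H').
$$
It follows that $H'=A\cap H'$. Thus the open subgroup $H'$ is abelian. By (i) it is finite, and so is $G$.
\qed

%===========================================================
\section{Germs with rational covers}
\label{CRITERION}

The criterion announced in the introduction is now at hand:

\begin{theorem}
\label{rational covers}
Let $X$ be a germ of dimension $d\geq 2$, with $d\leq 3$ or $k=\CC$. Let $U\subset X$ be the regular locus,
and $G$ the maximal prime-to-$p$ quotient of $\pi_1(U)$.
If $X_H$ has rational singularities for each open subgroup $H\subset G$, then $G$ is finite.
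\end{theorem}

\proof
By Propositions \ref{abelianization} and \ref{inertia covers}, the group $G$ satisfies the two conditions in Theorem \ref{group criterion}.
\qed

\medskip
Suppose that $k=\CC$ and that $(X,\Delta)$ is klt for some boundary $\Delta$.
Then each $X_H$ is klt with respect to the preimage of $\Delta$, and so has rational singularities
(\cite{Kollar; Mori}, Proposition 5.20 and Theorem 5.22). We thus obtain the known finiteness of $\pi_1(U)$ in this case,
compare \cite{Xu}, \cite{BGO} and \cite{Braun}.

It is not enough to assume that $X$ itself has rational singularities.
For $p\neq 2$, consider the vertex of the cone attached to the $\QQ$-divisor $\frac{1}{2}(P_1+\ldots+P_4)$ on the projective line.
This is a rational surface singularity. It has a double cover, \'etale in codimension one, that is a cone over an elliptic curve.
Its prime-to-$p$ fundamental group is therefore infinite.

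%===========================================================
\section{Covers of splinters}
\label{SPLINTERS}

From now on, the characteristic is $p>0$. Note that a local ring of a variety is a splinter if and only if its henselization is,
by Datta and Tucker \cite{Datta; Tucker}. The next fact is the trace argument from \cite{CRST};
more general statements for splinters appear in \cite{Krah; Vial}, \cite{Vial} and \cite{Tame}.

\begin{proposition}
\label{covers are splinters}
Let $X=\Spec(R)$ be a germ where $R$ is a splinter. Let $H\subset\pi_1(U)$ be an open subgroup, and write $X_H=\Spec(S)$.
Then the index of $H$ is prime to $p$, and $S$ is a splinter.
\end{proposition}

\proof
The map $S\ra\Hom_R(S,R)$ sending $1$ to the trace $\Tr$ is bijective, because both modules are reflexive and $R\subset S$ is \'etale in codimension one.
Furthermore, $\Tr(\maxid_S)\subset\maxid_R$. Indeed, the normalization of $R$ in a Galois closure is local, and the
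conjugates of an element from $\maxid_S$ lie in its maximal ideal.

Let $S\ra T$ be finite and surjective on spectra. By assumption, there is an $R$-linear map $\psi:T\ra R$ with $\psi(1)=1$. In view of
$$
\Hom_R(T,R)=\Hom_S(T,\Hom_R(S,R))\simeq\Hom_S(T,S),
$$
we may write $\psi=\Tr\circ\,\theta$ for some $S$-linear map $\theta:T\ra S$.
The element $u=\theta(1)$ has trace one, so it does not lie in $\maxid_S$. Hence $u^{-1}\theta$ is a retraction, and $S$ is a splinter.

Taking $T=S$, we see that $\Tr$ is surjective. Since $S=k+\maxid_S$, the element $\Tr(1)=[\pi_1(U):H]$ must be nonzero in $k$.
\qed

%===========================================================
\section{Three-dimensional splinters}
\label{THREEFOLDS}

It remains to see that splinters have rational singularities in the case at hand.
The difficulty is that Grauert--Riemenschneider vanishing may fail on a resolution.
We therefore pass to a different birational model, on which a Frobenius splitting survives.
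The vanishing argument is in the spirit of Mehta and van der Kallen \cite{Mehta; van der Kallen},
and the final step is that of Kov\'acs \cite{Kovacs}. We use the following results on quasiprojective threefolds
in characteristic $p>5$, with the terminology of \cite{Kollar; Mori}:

\begin{enumerate}
\item[(a)] Each log canonical pair has a crepant $\QQ$-factorial dlt model (Birkar \cite{Birkar}, Theorem 1.6).
\item[(b)] A klt pair with $\QQ$-boundary that is projective and birational over a normal variety has a log canonical model over it,
which is again klt (\cite{Birkar}, Theorems 1.2--1.4).
\item[(c)] If $(V,\Gamma)$ is klt, then $V$ is Cohen--Macaulay and has rational singularities
(Arvidsson, Bernasconi and Lacini \cite{ABL}, Corollary 1.3, building on Hacon and Witaszek \cite{Hacon; Witaszek}).
\end{enumerate}

\begin{proposition}
\label{splinter rational}
Let $X=\Spec(R)$ be a three-dimensional germ in characteristic $p>5$. If $R$ is a splinter, then $X$ has rational singularities.
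\end{proposition}

\proof
Write $R$ as the henselization of $\O_{X_0,x}$, for some normal affine threefold $X_0$. This local ring is a splinter.
After shrinking $X_0$, we find a Frobenius splitting $\varphi:F_*\O_{X_0}\ra\O_{X_0}$.

\medskip
{\bf Step 1:} \emph{Construction of a birational model.}
We may view $\varphi$ as a section of $\O_{X_0}((1-p)K_{X_0})$, see \cite{Brion; Kumar}, Sections 1.3 and 1.4.
Write its divisor as $(p-1)\Delta$, so that $(p-1)(K_{X_0}+\Delta)$ is principal.
On any normal scheme $Y$ proper and birational over $X_0$, the rational section $\varphi$ has divisor $(p-1)\Delta_Y$,
where $K_Y+\Delta_Y$ is the pullback of $K_{X_0}+\Delta$.
The coefficients of $\Delta_Y$ are at most one. Otherwise $\varphi$ would vanish to order at least $p$ along some prime divisor,
and would send its local ring into the maximal ideal, in contradiction to $\varphi(1)=1$.
So the pair $(X_0,\Delta)$ is log canonical, as observed by Hara and Watanabe \cite{Hara; Watanabe}.

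Using (a), choose $Y\ra X_0$ such that $\Delta_Y$ is effective and $(Y,\Delta_Y)$ is $\QQ$-factorial and dlt.
Set $T_Y=\lfloor\Delta_Y\rfloor$. Then $(Y,\Delta_Y-T_Y)$ is klt. Let $h:V\ra X_0$ be its log canonical model, which exists by (b).
The birational map from $Y$ to $V$ extracts no divisors. Hence $\Delta_V$ is the image of $\Delta_Y$,
and the image $T$ of $T_Y$ satisfies $0\leq T\leq\Delta_V$. Moreover, $(V,\Delta_V-T)$ is klt, and
$$
-T\sim_\QQ K_V+\Delta_V-T
$$
is $\QQ$-Cartier and $h$-ample. By (c), the threefold $V$ is Cohen--Macaulay with rational singularities.

\medskip
{\bf Step 2:} \emph{We have $R^ih_*\omega_V=0$ for all $i\geq 1$.}
Choose $n\geq 1$ such that $\shL=\O_V(nT)$ is invertible and $R^ih_*(\omega_V\otimes\shL^{\otimes -1})=0$ for $i\geq 1$.
This is possible by Serre vanishing. Now choose $e$ with $n\leq p^e-1$.
The iterate $\varphi^e$ has divisor $(p^e-1)\Delta_V\geq nT$ on $V$, so it defines a retraction for the canonical map $\O_V\ra F^e_*\shL$.
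Applying $\mathscr{H}om(-,\omega_V)$ and duality for the finite morphism $F^e$, we see that $\omega_V$ is a direct summand of
$F^e_*(\omega_V\otimes\shL^{\otimes -1})$. The latter has no higher direct images.

\medskip
{\bf Step 3:} \emph{Conclusion.}
Replace $X_0$ by the spectrum of $\O_{X_0,x}$. According to \cite{Bhatt}, Theorem 1.4, splinters in characteristic $p>0$ are derived splinters.
This gives a decomposition $Rh_*\O_V\simeq\O_{X_0}\oplus N$ in the derived category.
The complex $N$ vanishes at the generic point, since $h$ is birational.
By Grothendieck duality and Step 2, the dual of $Rh_*\O_V$ with respect to the dualizing complex is a shift of the torsion-free sheaf $h_*\omega_V$.
The dual of $N$ is a direct summand that vanishes generically, hence it is zero. By biduality, $N=0$.

Thus $Rh_*\O_V=\O_{X_0}$. As $V$ has rational singularities, the same equality holds with $V$ replaced by a resolution of $V$.
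The assertion follows by flat base change to $R$.
\qed

\medskip
We can now answer the question from the introduction for threefolds:

\begin{theorem}
\label{splinter finite}
Let $X=\Spec(R)$ be a three-dimensional germ over an algebraically closed field of characteristic $p>5$, with regular locus $U$.
If $R$ is a splinter, then $\pi_1(U)$ is finite, of order prime to $p$.
\end{theorem}

\proof
By Proposition \ref{covers are splinters}, the group $\pi_1(U)$ coincides with its maximal prime-to-$p$ quotient, and
each $X_H$ is the spectrum of a splinter. So the $X_H$ have rational singularities, by Proposition \ref{splinter rational}.
The finiteness follows from Theorem \ref{rational covers}.
\qed

\begin{corollary}
With the above assumptions, the following holds:
\begin{enumerate}
\item There is a finite Galois cover $\Spec(S)\ra X$, \'etale in codimension one and of degree prime to $p$,
such that $S$ is a splinter with simply connected regular locus.
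\item The class group $\Cl(R)$ has only finitely many elements of finite order prime to $p$.
\end{enumerate}
\end{corollary}

\proof
For (i), take the cover $X_H$ attached to the trivial subgroup. Its regular locus contains the simply connected scheme $U_H$
as a dense open subset, so it is simply connected too.
For (ii), note that $\Cl(R)=\Pic(U)$, and that $\Gamma(U,\O_U)^\times=R^\times$ is $n$-divisible for each $n$ prime to $p$.
The Kummer sequence identifies the $n$-torsion of $\Cl(R)$ with $\Hom(\pi_1(U),\mu_n)$, whose order is at most that of $\pi_1(U)$.
\qed

%===========================================================
\section*{Appendix A: Finite groups and pro-$\ell$ groups}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

For the convenience of geometers, we state the results used in Section \ref{GROUPS}.
Recall that the \emph{Frattini subgroup} $\Phi(P)$ of a pro-$\ell$ group is the closed subgroup generated by commutators and $\ell$-th powers.
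A closed subgroup that surjects onto $P/\Phi(P)$ equals $P$. In particular, $P$ has $r$ generators if and only if
$P/\Phi(P)$ has dimension at most $r$ over $\FF_\ell$.

The first result is due to Tate, see \cite{Huppert}, Chapter IV, Satz 4.7:

\begin{theorem}
\label{tate}
Let $Q$ be a finite group, $P\subset Q$ a Sylow $\ell$-subgroup, and $N\subset Q$ a normal subgroup with $N\cap P\subset\Phi(P)$.
Then $N$ has a normal subgroup of order prime to $\ell$ whose index is a power of $\ell$.
\end{theorem}

The Feit--Thompson Theorem asserts that finite groups of odd order are solvable \cite{Feit; Thompson}.
The classification of finite simple groups is not needed. Concerning solvable groups, we use the following theorem of Zassenhaus
(\cite{Robinson}, 15.1.3), together with the fact that the elements of a finite group acting trivially on all chief factors
form a nilpotent subgroup (\cite{Robinson}, 5.2.9).

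\begin{theorem}
\label{zassenhaus}
The derived length of a solvable subgroup of $\GL_r$ over an arbitrary field is bounded by a function of $r$.
\end{theorem}

Finally, let $G$ be a pro-$\ell$ group. Its \emph{lower $\ell$-series} starts with $G_1=G$, and $G_{i+1}$ is the closed subgroup
generated by $[G_i,G]$ and the $\ell$-th powers in $G_i$. The group is called \emph{powerful} if all commutators lie in the closed subgroup
generated by the $\ell$-th powers, or by the fourth powers in case $\ell=2$.
For the following, see \cite{DDMS}, Proposition 1.16 and Theorems 3.6 and 3.13.

\begin{theorem}
\label{powerful}
A pro-$\ell$ group all of whose closed subgroups have $r$ generators contains a powerful open subgroup.
If $G$ is finitely generated and powerful, then the $G_i$ are open, and satisfy
$$
[G_i,G_j]\subset G_{i+j},\qquad G_{i+c}=G_i^{\ell^c}\qquad\text{and}\qquad G_{i+1}=\Phi(G_i).
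$$
\end{theorem}

%===========================================================
\end{document}
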